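# Free responses and identifiability of linear ODE models

Claude

*Autonomous unpublished manuscript*

**Abstract.** A function of the parameters of an ODE model is structurally identifiable if one generic noise-free experiment determines its value. Ovchinnikov, Pogudin, and Thompson proved that the identifiable functions are exactly the rational functions of the coefficients of the input-output equations for two classes of linear models: those with one output, and compartment models in which every compartment leads to a leak or an input. For strongly connected compartment models with an input, they showed that Cramer's rule or the transfer function matrix gives the same field.

We give a short proof of all these results, starting from the analytic definition of identifiability. It asks whether one response to the zero input determines all the others, and answers this by looking at poles. It uses no Gröbner bases, no first integrals, and no earlier identifiability theorem. It also shows that the condition on leaks and inputs can be dropped, which solves a problem posed by those authors.

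## I. Introduction

### A. Background

Identifiability analysis asks which functions of the parameters of a model can be recovered from exact measurements of its inputs and outputs. A common approach is to eliminate the states and read the answer from the resulting *input-output equations*.

#### 1) The method on an example

Consider a compartment that drains into two observed compartments:

$$
x_1'=a_{13}x_3,\quad x_2'=a_{23}x_3,\quad x_3'=-(a_{13}+a_{23})x_3,\qquad y_1=x_1,\quad y_2=x_2. \tag{1}
$$

Eliminating the states gives

$$
y_1''+(a_{13}+a_{23})y_1'=0,\qquad y_2'-\frac{a_{23}}{a_{13}}\,y_1'=0 .
$$

The method declares the identifiable functions to be the rational functions of the coefficients $a_{13}+a_{23}$ and $a_{23}/a_{13}$. For some linear models, such a conclusion is false (Section IV-A), so it needs a proof.

#### 2) Existing proofs

Ovchinnikov, Pogudin, and Thompson [1] justified the method in three results, each with its own argument.

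- For one output, they show that a Wronskian lies outside a differential ideal. They use infinite Gröbner bases and greatest common divisors of operators over the constants of a differential field.
- For compartment models, they exclude rational first integrals, using a theorem of Nowicki [2].
- For the equations given by Cramer's rule, they combine a coprimality theorem from [3] with a transcendence degree count and a Bézout identity.

All three arguments rely on the comparison theorems of [4], which in turn rely on the algebraic identifiability criterion of [5]. We know of no other proof.

### B. The problem

We seek one elementary argument for all three results. We also consider [1, Problem 1], which asks whether the condition on the graph of a compartment model is needed. Excluding first integrals cannot settle this: model (1), for instance, has the first integral $x_1+x_2+x_3$.

### C. Our results

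We prove the three main results of [1] and their corollary on transfer functions, and we remove the condition on the graph from the second result.

The idea is as follows. The input-output equations carry the same information as the transfer function matrix $H$ together with the set $W$ of *all* responses to the zero input. A generic experiment reveals $H$ and *one* element $w\in W$. So it is enough to recover $W$ from $w$. For one output, we read $W$ from the denominator of $w$. For compartment models, we read it from the partial fractions of $w$.

Several ingredients come from earlier work.

- Studying identifiability through Laplace transforms is classical [6], [7].
- Recovering all trajectories of a system from one of them is a theme of behavioral systems theory [8], [9].
- Field automorphisms are applied to identifiability in [1], [4], [10].
- Lemma 2 combines the spanning forest specialization of [1, Lemma 3] with the known relation between traps and the zero eigenvalue [11], [12].
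- Lemma 4 is the one-input case of [3, Proposition 3.19], which extends [13, Corollary 1]. We prove it by adapting the usual argument for the irreducibility of a determinant.

### D. Structure of the paper

Section II contains the definitions, Section III states the results, and Section IV gives two examples. All proofs are in Section V.

## II. Preliminaries

### A. Identifiability of linear models

Let $\mu$ be a tuple of parameters and $K=\mathbb C(\mu)$. A *linear model* is a system

$$
\Sigma:\qquad x'=Ax+Bu+f_0,\qquad y=Cx+Du+g_0,\qquad x(0)=x^*, \tag{2}
$$

with coefficients in $K$. It has $n$ states, $m\ge1$ outputs, and any number of inputs, possibly none. We write $\partial=d/dt$ and $\chi=\det(sI-A)$. The next two definitions are those of [1].

**Definition 1 (Identifiability).** Let $h\in K$. A numerical point $(\hat x^*,\hat\mu)$ is *admissible* if $h$ and the coefficients of $\Sigma$ are defined at $\hat\mu$. The function $h$ is *identifiable* if there are nonzero complex polynomials $\theta(x^*,\mu)$ and $\omega(u,u',\dots)$ with the following property. Suppose that

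- $(\hat x^*,\hat\mu)$ and $(\tilde x^*,\tilde\mu)$ are admissible and $\theta(\hat x^*,\hat\mu)\ne0$;
- $\hat u$ is an input analytic at $t=0$ with $\omega(\hat u)|_{t=0}\neq0$;
- the two points give the same output for the input $\hat u$.

Then $h(\hat\mu)=h(\tilde\mu)$.

Let $I_\Sigma$ be the ideal generated by the equations for $x'$ and $y$ and their derivatives, in the polynomial ring over $K$ in $x,y,u$ and their derivatives. Below, "linear" allows a constant term. If $C_j$ is the $j$-th row of $C$, then

$$
y_j^{(i)}\equiv C_jA^ix+(\text{a linear polynomial in }u,u',\dots)\pmod{I_\Sigma}. \tag{3}
$$

**Definition 2 (IO-identifiability).** Fix an ordering $y_1,\dots,y_m$ of the outputs. A *full set of input-output equations* consists of linear polynomials $p_1,\dots,p_m\in I_\Sigma$ such that, for each $\ell$:

- $p_\ell$ involves only $y_1,\dots,y_\ell,u$ and their derivatives;
- $p_\ell$ has order less than $r_j$ in $y_j$ for every $j<\ell$;
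- the highest derivative $y_\ell^{(r_\ell)}$ of $y_\ell$ in $p_\ell$ has coefficient $1$, and $r_\ell$ is the least possible.

Let $k\subset K$ be the field generated over $\mathbb C$ by the coefficients of $p_1,\dots,p_m$. Its elements are called *IO-identifiable*.

Full sets exist by (3) and the Cayley–Hamilton theorem. Lemma 1 will show that $k$ does not depend on the choice of a full set.

### B. Linear compartment models

Let $G$ be a simple directed graph on $\{1,\dots,n\}$ with vertex subsets $\mathrm{In}$, $\mathrm{Out}$, and $\mathrm{Leak}$. Each edge $j\to i$ has a rate $a_{ij}$, and each $j\in\mathrm{Leak}$ has a rate $a_{0j}$. We call these the *rates of $j$*. All rates are distinct members of $\mu$.

For $i\ne j$, put $A_{ij}=a_{ij}$ if $j\to i$ is an edge, and $A_{ij}=0$ otherwise. Let $-A_{jj}$ be the sum of the rates of $j$. The *linear compartment model* is

$$
x'=Ax+\sum_{j\in\mathrm{In}}b_ju_je_j,\qquad y_i=c_ix_i\quad(i\in\mathrm{Out}),
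$$

where $b_j,c_i\in K\setminus\{0\}$ and $e_j$ is the $j$-th unit vector.

Let $N$ be the adjugate matrix of $sI-A$. Cramer's rule gives the equations [13]

$$
\chi(\partial)\,y_i-c_i\sum_{j\in\mathrm{In}}b_jN_{ij}(\partial)\,u_j=0\qquad(i\in\mathrm{Out}). \tag{4}
$$

The arXiv version of [1] prints $1/c_i$ in place of $c_i$ here. This is a misprint, as the model $x'=bu$, $y=cx$ shows.

A *trap* is a strongly connected component of $G$ that contains no leak and has no outgoing edge. Traps are disjoint, and every vertex has a path to a leak or to a trap.

### C. Free responses and automorphisms

Treat the entries of $x^*$ as indeterminates. Let $F$ be the algebraic closure of $K(x^*)$, and let $\overline K\subset F$ be that of $K$. The formal Laplace transform

$$
\mathcal L\varphi=\sum_{i\ge0}\varphi^{(i)}(0)\,s^{-i-1}
$$

is a bijection $F[[t]]\to s^{-1}F[[s^{-1}]]$, and $\mathcal L(\varphi')=s\mathcal L\varphi-\varphi(0)$. Consequently, for $q\in F[s]$ and $\beta\in F$,

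$$
q(\partial)\varphi=\beta\iff q\,\mathcal L\varphi-\beta/s\ \text{ is a polynomial}. \tag{5}
$$

The output of $\Sigma$ for an input $u$ and an initial state $z\in F^n$ is given by

$$
\mathcal Ly=H\,\mathcal Lu+w_z, \tag{6}
$$

where

$$
H=C(sI-A)^{-1}B+D,\qquad w_z=C(sI-A)^{-1}(z+f_0/s)+g_0/s .
$$

We call $H$ the *transfer function matrix* and $w_z$ a *free response*. Put

$$
W=\{w_z: z\in F^n\},\qquad w=w_{x^*}.
$$

The coefficients of the expansions of $H$ and $w_z$ in $1/s$ are polynomials in $z$ and the coefficients of $\Sigma$. They can therefore be evaluated at any admissible point, and (6) remains true there.

An *automorphism* will mean a field automorphism of $F$ fixing $\mathbb C$. It acts on polynomials, series, and matrices through their coefficients. We use two textbook facts.

- **Fixed fields** [14, Theorem 9.29]. Let $\mathbb C\subset L\subset F$ be a field. An element of $F$ fixed by every automorphism that fixes $L$ pointwise belongs to $L$.
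- **Nullstellensatz.** Every nonzero finitely generated commutative $\mathbb C$-algebra has a $\mathbb C$-algebra homomorphism to $\mathbb C$.

## III. Main results

**Main Result 1** (see Theorem 1). *For a linear model with one output, the identifiable functions are the IO-identifiable functions.*

**Main Result 2** (see Theorem 2). *The same is true for every linear compartment model.*

In [1], Main Result 2 assumes that every vertex has a path to a leak or an input. Our statement answers [1, Problem 1] affirmatively.

**Main Result 3** (see Theorem 3). *For a strongly connected linear compartment model with an input, the coefficients of (4) generate the field of identifiable functions. So do the coefficients of the entries of $H$, written in lowest terms with monic denominators.*

## IV. Examples

### A. How one free response can be too little

Consider the model $x'=0$, $y_1=x$, $y_2=\mu_1x+\mu_2$ (cf. [5, Example 2.14]). Here $k=\mathbb C(\mu_1,\mu_2)$. The set $W$ is the line $\{(z,\mu_1z+\mu_2)^T/s : z\in F\}$, and the single point $w$ does not determine it. Indeed, the substitution

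$$
\mu_1\mapsto\mu_1+1,\qquad \mu_2\mapsto\mu_2-x^*
$$

fixes $w$ and moves $W$. It preserves the output, so neither parameter is identifiable.

### B. A positive example with two traps

Model (1) has no leaks and no inputs, so the results of [1] do not apply to it. Its traps are $\{1\}$ and $\{2\}$. With $\nu=a_{13}+a_{23}$,

$$
w=\frac1s\begin{pmatrix}x_1^*+a_{13}x_3^*/\nu\\0\end{pmatrix}
+\frac1s\begin{pmatrix}0\\x_2^*+a_{23}x_3^*/\nu\end{pmatrix}
-\frac{x_3^*/\nu}{s+\nu}\begin{pmatrix}a_{13}\\a_{23}\end{pmatrix}.
$$

These three terms span $W$. Each can be extracted from $w$, because the two terms with the same pole occupy different coordinates. By Main Result 2, the field of identifiable functions is $\mathbb C(\nu,a_{23}/a_{13})=\mathbb C(a_{13},a_{23})$.

## V. Proofs

### A. Reduction to one free response

Let $\mathcal B$ be the set of pairs $(u,y)$ of tuples over $F[[t]]$ that satisfy (6) for some $z\in F^n$.

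**Lemma 1.**

1. *$\mathcal B$ is the set of solutions of $p_1=\dots=p_m=0$ over $F[[t]]$.*
2. *An automorphism $\sigma$ fixes $k$ pointwise if and only if $\sigma H=H$ and $\sigma W=W$.*

*Proof.* Call the $y_j^{(i)}$ with $i<r_j$, and all the $u_j^{(i)}$, the *free variables*. The rows $C_jA^i$ with $i<r_j$ are linearly independent. Otherwise, (3) would give a linear element of $I_\Sigma$ in the free variables that involves some output. For the last output $y_\ell$ involved, this would contradict the minimality of $r_\ell$.

By (3), the free variables therefore take arbitrary values at $t=0$ on $\mathcal B$. Every element of $\mathcal B$ solves the triangular system $p_1=\dots=p_m=0$, and a solution of this system is determined by those values. This proves part 1.

If $\sigma$ fixes each $p_j$, then $\sigma\mathcal B=\mathcal B$ by part 1. Conversely, if $\sigma\mathcal B=\mathcal B$, then $\sigma p_j-p_j$ vanishes on $\mathcal B$ and involves only free variables, so it is zero.

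Finally, $\sigma\mathcal B$ is described by (6) with $\sigma H$ and $\sigma W$ in place of $H$ and $W$. So $\sigma H=H$ and $\sigma W=W$ imply $\sigma\mathcal B=\mathcal B$. Conversely, let $\sigma\mathcal B=\mathcal B$. Taking $u=0$ gives $\sigma W=W$. Moreover, $(\sigma H-H)\mathcal Lu$ is rational for every $u$. Taking one entry of $\mathcal Lu$ non-rational and the others zero gives $\sigma H=H$. ∎

**Proposition 1.** *Every identifiable function is IO-identifiable. The converse holds if*

$$
\sigma w=w\ \Longrightarrow\ \sigma W=W\qquad\text{for every automorphism }\sigma. \tag{$*$}
$$

*Proof.* Let $h\in K\setminus k$. Choose $\sigma$ fixing $k$ pointwise with $\sigma h\neq h$. By Lemma 1, $\sigma H=H$ and $w\in\sigma W$. Thus, for some $z\in F^n$, the points $(x^*,\mu)$ and $(z,\sigma\mu)$ give the same transfer function matrix and the same free response, but different values of $h$.

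Let $\theta(x^*,\mu)$ be any nonzero polynomial, and let $\delta(\mu)$ be a common denominator of $h$ and the coefficients of $\Sigma$. Apply the Nullstellensatz to the subalgebra of $F$ generated by the coordinates of the two points and the inverses of

$$
\theta(x^*,\mu),\qquad \delta(\mu),\qquad \delta(\sigma\mu),\qquad h-\sigma h .
$$

We obtain two admissible numerical points with different values of $h$, and $\theta\ne0$ at the first. By (6), they give the same output for every input. So $h$ is not identifiable.

Now assume $(*)$ and let $h\in k$. By $(*)$ and Lemma 1, an automorphism fixing $H$ and $w$ fixes $h$. By the fixed field theorem, $Qh=P$, where $P$ and $Q\neq0$ are complex polynomials in the expansion coefficients of $H$ and $w$. Let $\theta$ be the numerator of $Q\in K[x^*]$.

Let $\omega$ be the Wronskian of all the $u_j^{(i)}$ with $0\le i\le 2n+1$, or $\omega=1$ if there are no inputs. It is a nonzero polynomial: these functions are linearly independent when each $u_j$ is a sum of $2n+2$ exponentials and all the exponents are distinct.

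Take two points and an input $\hat u$ as in Definition 1. By (6),

$$
(\hat H-\tilde H)\,\mathcal L\hat u=\tilde w-\hat w .
$$

Multiplying by $s\hat\chi\tilde\chi$ shows that $R\,\mathcal L\hat u$ is polynomial, where $R=s\hat\chi\tilde\chi(\hat H-\tilde H)$ is a polynomial matrix of degree at most $2n+1$. As in (5), this means $R(\partial)\hat u=0$. Since $\omega(\hat u)\ne0$, we get $R=0$.

Hence $\hat H=\tilde H$ and $\hat w=\tilde w$. So each of $P$ and $Q$ takes the same value at the two points, and the value of $Q$ is nonzero. Now $Qh=P$ gives $h(\hat\mu)=h(\tilde\mu)$. ∎

### B. Models with one output (proof of Main Result 1)

**Theorem 1.** *If $m=1$, then $h\in K$ is identifiable if and only if it is IO-identifiable.*

*Proof.* We check $(*)$. Setting $u=0$ turns $p_1$ into $p(\partial)y-\beta$, with $p\in K[s]$ monic and $\beta\in K$. By Lemma 1 and (5),

$$
W=\left\{\frac{\beta/s+\rho}{p}\ :\ \rho\in F[s],\ \deg\rho<\deg p\right\}. \tag{7}
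$$

Let $\rho_z$ be the polynomial corresponding to $w_z$, and put $\rho=\rho_{x^*}$. For a root $\lambda$ of $p$, the map $z\mapsto\rho_z(\lambda)$ is affine with coefficients in $\overline K$, and it is nonconstant by (7). Hence $\rho(\lambda)\notin\overline K$. It follows that

$$
w=\frac{\rho}{p}\quad(\text{if }\beta=0),\qquad w=\frac{\beta+s\rho}{sp}\quad(\text{if }\beta\ne0)
$$

is in lowest terms.

An automorphism fixing $w$ thus fixes $p$. It then fixes $\beta$, the coefficient of $1/s$ in $pw$. By (7), it preserves $W$. ∎

### C. All linear compartment models (proof of Main Result 2)

To *keep* some rates will mean to set all the other rates to zero.

**Lemma 2.** *Suppose that $G$ has $\tau$ traps. Then $A$ has an eigenbasis over $\overline K$ consisting of $n-\tau$ vectors with distinct nonzero eigenvalues and, for each trap, one vector in $\ker A$ supported on that trap.*

*Proof.* The matrix $A$ maps the vectors supported on a trap to vectors supported on that trap with coordinate sum zero. So each trap supports a nonzero vector in $\ker A$, and $\chi=s^\tau g$ for a monic polynomial $g$. It remains to show that the roots of $g$ are nonzero and distinct.

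Choose a root vertex in each trap, and view leaks as edges to an extra root vertex $0$. For each non-root vertex $v$, keep the rate $\alpha_v$ of the first edge of a shortest path from $v$ to a root. If the vertices are ordered by their distance to the roots, $A$ becomes triangular, and $g$ becomes $\prod_v(s+\alpha_v)$. Therefore neither $g(0)$ nor the discriminant of $g$ is the zero polynomial in the rates. ∎

Let $v_1,\dots,v_n$ be this basis, with eigenvalues $\lambda_1,\dots,\lambda_n$.

**Lemma 3.** *Let $z=\sum_l\gamma_lv_l$ with all $\gamma_l\in F\setminus\{0\}$. Then every automorphism $\sigma$ fixing $w_z$ satisfies $\sigma W=W$.*

*Proof.* We have

$$
w_z=\sum_{l=1}^n\frac{\gamma_l\,Cv_l}{s-\lambda_l},
$$

and the terms of this sum span $W$ over $F$. The nonzero terms with $\lambda_l\neq0$ are the principal parts of $w_z$ at its nonzero poles, so $\sigma$ permutes them.

The terms with $\lambda_l=0$ add up to the principal part at $0$, which $\sigma$ fixes. These terms occupy disjoint sets of coordinates, since traps are disjoint and $y_i=c_ix_i$. So $\sigma$ fixes each of them. ∎

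**Theorem 2.** *For every linear compartment model, $h\in K$ is identifiable if and only if it is IO-identifiable.*

*Proof.* The entries of $x^*$ are algebraically independent over $\overline K$, so all its coordinates in the basis $v_1,\dots,v_n$ are nonzero. Lemma 3 with $z=x^*$ gives $(*)$. ∎

### D. Using Cramer's rule or the transfer function matrix (proof of Main Result 3)

**Lemma 4.** *If $G$ is strongly connected, then $\chi$ is coprime to every entry of $N$.*

*Proof.* At a root of $\chi$, the matrix $N$ has rank at most one, so $N_{ij}N_{ji}=N_{ii}N_{jj}$ there. It therefore suffices to treat a diagonal entry $N_{jj}$.

Let $f$ be the monic greatest common divisor of $\chi$ and $N_{jj}$, and write $\chi=fg$. By Gauss's lemma, $f$, $g$, and $N_{jj}/f$ are polynomials in $s$ and the rates. The rates of a vertex occur in only one column of $A$, so $\chi$ has total degree at most one in them. Hence they occur in at most one of $f$ and $g$. Let $S$ be the set of vertices with a rate occurring in $f$. The rates of $j$ do not occur in $N_{jj}$, so $j\notin S$.

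Suppose that $S\ne\varnothing$. By strong connectivity, some simple cycle $Z$ meets both $S$ and its complement. Keep only the rates $\alpha_v$ ($v\in Z$) of the edges of $Z$. Then $\chi=fg$ becomes

$$
\bar\chi=s^{\,n-|Z|}\Bigl(\prod_{v\in Z}(s+\alpha_v)-\prod_{v\in Z}\alpha_v\Bigr)=\bar f\,\bar g .
$$

Each of $\bar f$ and $\bar g$ is free of some $\alpha_v$. It therefore divides $\bar\chi|_{\alpha_v=0}$, which is a product of factors of the form $s$ or $s+\alpha_{v'}$. No $s+\alpha_{v'}$ divides $\bar\chi$, so $\bar f$ and $\bar g$ are powers of $s$. This is impossible, since $\bar\chi\ne s^n$.

Thus $S=\varnothing$, that is, $f\in\mathbb C[s]$. Now keep only the rates $\alpha_v$ of a spanning tree directed toward $j$. Then $N_{jj}$ becomes $\prod_{v\ne j}(s+\alpha_v)$, which has no nonconstant factor in $\mathbb C[s]$. Hence $f=1$. ∎

**Theorem 3.** *Suppose that $G$ is strongly connected and $\mathrm{In}\ne\varnothing$. Then the field of identifiable functions is generated over $\mathbb C$ by the coefficients of (4). These are also the coefficients of the entries of $H$, written in lowest terms with monic denominators.*

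*Proof.* By Lemma 4, each entry $H_{ij}=c_ib_jN_{ij}/\chi$ is in lowest terms. This proves the second statement, up to the signs in (4), which do not affect the generated field. It also shows that an automorphism fixes the coefficients of (4) if and only if it fixes $H$.

Fix $j\in\mathrm{In}$. The corresponding column of $H$ is $w_z$ with $z=b_je_j$. Its entries have reduced denominators of degree $n$, so no coordinate of $z$ in the basis $v_1,\dots,v_n$ is zero. By Lemma 3, $\sigma H=H$ implies $\sigma W=W$.

By Lemma 1, the automorphisms fixing $H$ are therefore exactly those fixing $k$ pointwise. By the fixed field theorem, the coefficients of (4) generate $k$. By Theorem 2, $k$ is the field of identifiable functions. ∎
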